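\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\loss}{loss}

\title{Optimal Zonotope Containment\\ without Randomness or without Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How far can a zonotope $Z\subseteq\R^d$ be dilated inside a convex body $Q$ that is known only through membership queries? Eisenbrand, Rothvoss, Russo and Skorupinski approximate the answer within the optimal factor $O(\sqrt{d/\log d})$. Their algorithm is randomized and works with the generators of $Z$. We show that either resource can be dropped.

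\smallskip\noindent
The main result is a \emph{deterministic} polynomial-time $O(\sqrt{d/\log d})$-approximation. More generally, for every $1\le k\le d$ we construct an inscribed polytope with $2^{O(k)}d^{O(1)}$ vertices that approximates $Z$ within $O(\sqrt{d/k})$, in time $2^{O(k)}$ times a polynomial. For $k\ge\log d$ this trade-off is optimal for every zonotope.

\smallskip\noindent
We also give a randomized algorithm with the same factor when $Z$ is an arbitrary \emph{zonoid that is itself given only by a membership oracle}. It makes $2^{O(k)}$ queries to $Q$.
\end{abstract}

\section{Introduction}

Let $K,Q\subseteq\R^d$ be convex bodies with the origin in their interior. The \emph{containment problem} asks for
\begin{equation}\label{eq:opt}
 \max\{\alpha>0:\alpha K\subseteq Q\}.
\end{equation}
To approximate \eqref{eq:opt} within a factor $O(s)$ by binary search, it is enough to solve the \emph{gap problem}: find a point of $K\setminus Q$, or correctly report that $K\subseteq sQ$. Throughout, $Q$ is given by a membership oracle.

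We consider two classes of inner bodies. The \emph{zonotope} generated by the columns $w_1,\dots,w_n$ of $W\in\R^{d\times n}$ is $Z=W[-1,1]^n$. Its support function is $h_Z(a)=\sum_i|\ip{a,w_i}|$. A \emph{zonoid} is a limit of zonotopes. Equivalently, it is a body with
\begin{equation}\label{eq:zonoid}
 h_Z(a)=\int|\ip{a,w}|\,d\nu(w)
\end{equation}
for some finite measure $\nu$ on the unit sphere.

Eisenbrand, Rothvoss, Russo and Skorupinski \cite[Theorem 2.2]{ERRS} solve the gap problem with $s=O(\sqrt{d/\log d})$ in randomized polynomial time, given $W$. With polynomially many queries in $d$, no smaller order is possible for the cube \cite{KN}, or indeed for any zonotope \cite[Section 3]{ERRS}. What can be improved are the resources needed to reach this factor.

\subsection{Results of This Paper}

Inner bodies are full-dimensional, generators are rational and nonzero, and $\|\cdot\|$ is the Euclidean norm. The \emph{height} of a point $x$ with respect to a functional $a$ is $\ip{a,x}$. The letter $C$ stands for sufficiently large absolute constants.

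\paragraph{Deterministic Zonotope Containment.}
For every integer $1\le k\le d$ we solve the gap problem deterministically with $s=O(\sqrt{d/k})$, in time $2^{O(k)}$ times a polynomial in the input size (Theorem~\ref{thm:det}). The number of queries is $2^{O(k)}d^{O(1)}$, whatever the number of generators. Taking $k=\lceil\log d\rceil$ gives the optimal factor in deterministic polynomial time. The same bound follows for maximizing an arbitrary norm over a zonotope, that is, for the longest vector sum problem.

There are two obstacles to derandomizing the algorithm of \cite{ERRS}. First, its signal can be as small as about $d^{-1/2}$ per generator, so a substitute for its Gaussians must have inverse-polynomial error. Second, it has $\Theta(\log\log d)$ adaptive rounds, and enumerating a fresh seed of length $\log d$ in each of them is not polynomial. We overcome the first obstacle by repeatedly squaring a list of Riesz products along an expander that is relabeled to suit the input. For the second, we choose the seeds of all branches of the computation jointly, so that seeds are paid for only once.

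\paragraph{Zonoids Given by an Oracle.}
The second result achieves $s=O(\sqrt{d/k})$ with $2^{O(k)}$ queries to $Q$ when the inner body is a zonoid given only by a membership oracle (Theorem~\ref{thm:oracle}). This includes zonotopes with exponentially many generators. For general symmetric bodies given in this way, the best polynomial-time factor is $\Theta(d/\log d)$ \cite[Section 4]{ERRS}. The algorithm is randomized. It draws directions from the density proportional to $e^{-h_Z}$ and optimizes over $Z$, with no change of coordinates and no adaptivity.

\subsection{Related Work}

The closest work is \cite{ERRS}, whose Corollary 2.6 already gives the randomized trade-off for all $k$ when the generators are known. We take the outer loop of the deterministic algorithm from there: discount generators that have a large projection on a trial direction, renormalize, use geometrically changing scales, and reach a contradiction from a recursion of the form $\|b^+\|^2\lesssim\|b\|$. Optimizing a random direction over $Z$ also appears there, with Gaussian directions.

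\paragraph{Deterministic Bounds and Sparsification.}
The explicit nets for halfspaces of Rabani and Shpilka \cite{RS} derandomize the algorithm of Khot and Naor \cite{KN} for the cube. Applied to the coefficient cube of a zonotope, they give the factor $O(\sqrt{n/\log n})$. A deterministic polynomial-time reduction to $O(d)$ generators would therefore be another route to the optimal factor. Reis and Rothvoss \cite{RR} proved that such sparsifiers exist, with a randomized exponential-time construction. Deterministic $\ell_p$ coresets are announced in the earlier preprint \cite{CDFS}, which we have not verified; the later paper \cite{ERRS} lists efficient linear-size sparsification as open. We use no sparsifier.

\paragraph{Pseudorandomness.}
The best explicit generator for Gaussian halfspaces that we know of needs a seed of length $O(\log d\log\log d)$ at inverse-polynomial error \cite{KM}. We avoid the extra factor by letting the construction depend on $W$. Recursive products along expanders go back to \cite{INW,RV}, and sign sketches with limited independence to \cite{AMS}. Replacing a linear form by a bounded complex Riesz product is the device in Blei's proof of Grothendieck's inequality \cite{Blei}.

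\section{Deterministic Containment of a Zonotope in a Convex Body}\label{sec:det}

We construct a small set of points in $Z$ that contains, for every functional $a$, a point of height $\Omega(\sqrt{k/d})\,h_Z(a)$. The construction never sees $a$. A \emph{list} may contain repetitions, and expectations over lists are uniform.

\subsection{The Freezing Algorithm}

For a nonempty set $I\subseteq[n]$, the \emph{Lewis weights} $\ell_i=\ell_i(I)$, $i\in I$, are the unique positive numbers with
\[
 \ell_i^2=w_i^\top\Big(\sum_{j\in I}w_jw_j^\top/\ell_j\Big)^{\dagger}w_i,
\]
where $\dagger$ denotes the pseudoinverse. They sum to at most $d$. Iterating this equation approximates them within any constant factor in deterministic polynomial time \cite[Sections 2--3]{CP}. Fix rational numbers $c_i=c_i(I)\in[2\ell_i,4\ell_i]$ computed in this way, and put
\[
 S_I=\sum_{i\in I}\frac{w_iw_i^\top}{c_i},\qquad u_i=\frac{(S_I^\dagger)^{1/2}w_i}{c_i}.
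\]
We call $(c_i,u_i)_{i\in I}$ the \emph{frame} of $I$. Since $S_I\succeq\frac14\sum_{j\in I}w_jw_j^\top/\ell_j$, it satisfies
\begin{equation}\label{eq:frame}
 \|u_i\|\le1,\qquad \sum_{i\in I}c_iu_iu_i^\top\preceq \mathrm{Id},\qquad \sum_{i\in I}c_i\le4d.
\end{equation}
The following subroutine, constructed in Section~\ref{sec:sine}, takes the place of Gaussian sampling.

\begin{proposition}[Sine lists]\label{prop:sine}
Given $I$ and $k\ge1$, one can compute deterministically, in time $2^{O(k)}$ times a polynomial, a list $\mathcal X(I)$ of $2^{O(k)}d^{O(1)}$ vectors in $[-2,2]^I$ with the following property. For every $v\in\R^d$ with $\|v\|\le\sqrt k$, some $x\in\conv\mathcal X(I)$ satisfies
\[
 \sum_{i\in I}c_i\big(x_i-\sin\ip{v,u_i}\big)^2\le\frac1{16}.
\]
\end{proposition}

We extend these vectors by zero outside $I$, and set $\mathcal X(\emptyset)=\{0\}$. A \emph{node} is a vector $\chi\in\{-1,0,1\}^n$. Its \emph{active set} is $I(\chi)=\{i:\chi_i=0\}$, and the other indices are \emph{frozen}. At a node, $c_i$ and $u_i$ always refer to the frame of its active set.

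Let $R\ge1$ be the least integer with $2^R\ge\log_2k$. For $1\le r\le R$ put
\[
 m_r=\lceil k/4^r\rceil,\qquad L_r=5\cdot2^r,\qquad
 \Theta_r=\{\theta\in\mathbb Z^{m_r}:\|\theta\|^2\le13m_r\}.
\]
A volume comparison gives $|\Theta_r|=2^{O(m_r)}$. We repeat elements to make $|\Theta_r|$ a power of two. The powers of two $N$ and $D_1,\dots,D_R$ are fixed in the proof.

\begin{algorithm}[H]
\caption{Deterministic freezing}\label{alg:det}
\begin{algorithmic}[1]
\State Let $\mathcal N_R$ consist of $N$ copies of the node $0$.
\For{$r=R,R-1,\dots,1$}
 \State Give each node of $\mathcal N_r$ a \emph{pool} of $D_r$ matrices in $\{\pm1\}^{m_r\times d}$. \Comment{Lemma~\ref{lem:pools}}
 \For{each $\chi\in\mathcal N_r$, each $\Gamma$ in its pool and each $\theta\in\Theta_r$}
  \State $\zeta_i\gets\ip{\theta,\Gamma u_i}/\sqrt{m_r}$ for all $i\in I(\chi)$.
  \State Form $\chi^+$ from $\chi$ by setting $\chi_i^+=\sign\zeta_i$ for all $i\in I(\chi)$ with $|\zeta_i|\ge L_r$.
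  \State Append the \emph{child} $\chi^+$ to $\mathcal N_{r-1}$.
 \EndFor
\EndFor
\State \textbf{Return} $W\chi$ and $\frac12Wx$ for all nodes $\chi$ of $\mathcal N_0,\dots,\mathcal N_R$ and all $x\in\mathcal X(I(\chi))$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Height guarantee]\label{prop:height}
Let $\eta=2^{-25}$. Algorithm~\ref{alg:det} runs in time $2^{O(k)}$ times a polynomial and returns $2^{O(k)}d^{O(1)}$ points of $Z$. For every $a\in\R^d$, one of them has height at least $\eta\sqrt{k/d}\,h_Z(a)$.
\end{proposition}

Let $P$ be the convex hull of these points. The proposition says that $h_P\ge\eta\sqrt{k/d}\,h_Z$. If the oracle for $Q$ rejects one of the points, we have a point of $Z\setminus Q$, and otherwise $P\subseteq Q$. This gives the main theorem.

\begin{theorem}\label{thm:det}
There is a deterministic algorithm that, given the generators of a zonotope $Z\subseteq\R^d$ and an integer $1\le k\le d$, computes $2^{O(k)}d^{O(1)}$ points whose convex hull $P$ satisfies
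\[
 P\subseteq Z\subseteq C\sqrt{d/k}\;P.
\]
Its running time is $2^{O(k)}$ times a polynomial in the input size. In particular, for $d\ge2$ and any $Q$ given by a membership oracle, one can in deterministic polynomial time either find a point of $Z\setminus Q$ or certify that $Z\subseteq C\sqrt{d/\log d}\;Q$.
\end{theorem}

The idea behind Proposition~\ref{prop:height} is a dichotomy. The sine list of a node succeeds unless the Euclidean norm of the functional, measured in the frame, comes mostly from a few generators that are strongly correlated with it. In that case some child freezes these generators, and the norm drops to roughly its square root. This cannot happen $R$ times while a constant part of $h_Z(a)$ remains active. If that part does not remain active, the frozen signs already give a high point.

\subsection{Proof of the height guarantee}

Fix $a\neq0$, scaled so that $h_Z(a)=\sqrt d$, and write $\alpha_i=\ip{a,w_i}$. At a node $\chi$ with active set $I$ put
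\[
 b=b_I=S_I^{1/2}a,\qquad y_i=\ip{b,u_i},\qquad
 B^2=\sum_{i\in I}c_i\min\Big\{y_i^2,\frac{\|b\|^2}k\Big\},\qquad
 \loss(\chi)=\sum_{i:\,\chi_i\alpha_i<0}|\alpha_i|,
\]
with $b_\emptyset=0$. The definitions and Cauchy--Schwarz give
\begin{equation}\label{eq:b}
 \alpha_i=c_iy_i,\qquad \|b\|^2=\sum_{i\in I}c_iy_i^2=\sum_{i\in I}\frac{\alpha_i^2}{c_i},\qquad
 \sum_{i\in I}|\alpha_i|\le2\sqrt d\,\|b\|.
\end{equation}
The first lemma is a form of the known monotonicity of Lewis weights \cite{CP}.

\begin{lemma}\label{lem:mono}
If $J\subseteq I$, then $\|b_J\|^2\le2\sum_{i\in J}c_iy_i^2$, where $c_i$ and $y_i$ refer to $I$.
\end{lemma}

\begin{proof}
Assume $J\ne\emptyset$ and let $\rho=\max_{i\in J}\ell_i(I)/\ell_i(J)$. Then
$\sum_{j\in I}w_jw_j^\top/\ell_j(I)\succeq\rho^{-1}\sum_{j\in J}w_jw_j^\top/\ell_j(J)$.
The defining equation gives $\ell_i(I)^2\le\rho\,\ell_i(J)^2$ for $i\in J$, so $\rho\le1$. Hence $c_i(J)\ge c_i(I)/2$, and \eqref{eq:b} applies.
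\end{proof}

Let $G$ be the largest height of a returned point.

\begin{lemma}\label{lem:leaf}
Every node in $\mathcal N_0,\dots,\mathcal N_R$ satisfies $\|b\|\le8G$ and $B^2\le16G\|b\|/\sqrt k$.
\end{lemma}

\begin{proof}
The origin is returned, so $G\ge0$ and we may assume $b\ne0$. By Proposition~\ref{prop:sine} and Cauchy--Schwarz,
\begin{equation}\label{eq:sineheight}
 2G\ge\sum_{i\in I}c_iy_i\sin\ip{v,u_i}-\frac{\|b\|}4\qquad\text{whenever }\|v\|\le\sqrt k.
\end{equation}
Take $v=b/\|b\|$. Since $t\sin t\ge t^2/2$ on $[-1,1]$, we get $2G\ge\|b\|/4$.

Next put $t_i=\sqrt k\,y_i/\|b\|$. Average \eqref{eq:sineheight} over $v=\tau\sqrt k\,b/\|b\|$, where $\tau\in[0,1]$ has density $2(1-\tau)$. For all $t\neq0$,
\[
 t\int_0^12(1-\tau)\sin(\tau t)\,d\tau=2\Big(1-\frac{\sin t}t\Big)\ge\frac14\min\{t^2,1\}.
\]
Therefore
\[
 4G\ge2G+\frac{\|b\|}4\ge\frac{\|b\|}{4\sqrt k}\sum_{i\in I}c_i\min\{t_i^2,1\}=\frac{\sqrt k\,B^2}{4\|b\|}.\qedhere
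\]
\end{proof}

We now say what is required of a pool. For $\Gamma\in\{\pm1\}^{m\times d}$ and an active index $i$, let
\[
 e_i(\Gamma)=\frac1m\Big[\big(\ip{\Gamma b,\Gamma u_i}-m\ip{b,u_i}\big)^2+\|b\|^2\|\Gamma u_i\|^2+\|\Gamma b\|^2\Big].
\]
For a uniform sign vector $g$, the product $\ip{g,b}\ip{g,u_i}$ has mean $\ip{b,u_i}$ and variance at most $2\|b\|^2$. So $\E e_i\le4\|b\|^2$ for uniform $\Gamma$. Let $\Delta_i$ be the average of $e_i$ over the pool minus this expectation. The \emph{defect} of the node is $\sum_{i\in I}c_iy_i^2\Delta_i^2$. It is a homogeneous polynomial of degree six in $a$, and this low degree lets us control it for all $a$ at once.

\begin{lemma}[Choosing the pools]\label{lem:pools}
Let $D$ and $N'\ge(2Dmd)^C$ be powers of two. Given a list of $N'$ nodes, one can assign to each a pool of $D$ matrices in $\{\pm1\}^{m\times d}$, in deterministic polynomial time, so that for every $a$ the average defect is at most $C\|b_{[n]}\|^6/D$.
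\end{lemma}

\begin{lemma}[Good children]\label{lem:child}
Suppose that $\chi\in\mathcal N_r$, $r\ge1$, has $0<\|b\|\le\sqrt k$ and defect at most $\|b\|^6/k$. Then it has a child $\chi^+$, with corresponding vector $b^+$, such that
\[
 \loss(\chi^+)\le\loss(\chi)+\tfrac34\,4^{-r}\sqrt d,\qquad \|b^+\|^2\le250\cdot16^rB^2.
\]
\end{lemma}

We first derive the proposition from these two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:height}]
\emph{Parameters.} Put $F_r=|\mathcal N_r|/N$, and let $D_r$ be the least power of two above $C_1k^5F_r$, for a large constant $C_1$. Then $F_R=1$ and $F_{r-1}=F_rD_r|\Theta_r|$, so these numbers do not depend on $N$. They satisfy $\log F_{r-1}\le2\log F_r+O(k4^{-r}+\log2k)$. Since $2^R=O(\log2k)$,
\[
 \log F_0\le\sum_{r=1}^R2^{r-1}\,O(k4^{-r}+\log2k)=O(k).
\]
Hence we can choose $N=2^{O(k)}d^{O(1)}$ so that Lemma~\ref{lem:pools} applies in every round. The bounds on time and output size follow. All returned points lie in $W[-1,1]^n=Z$.

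\emph{Height.} Suppose that $G<\eta\sqrt k$. By Lemma~\ref{lem:leaf}, every node satisfies
\begin{equation}\label{eq:fail}
 \|b\|\le8\eta\sqrt k\le\sqrt k,\qquad B^2\le16\eta\|b\|.
\end{equation}
Let $A=2^{-13}$. Call $\chi\in\mathcal N_r$ \emph{good} if
\[
 \loss(\chi)\le4^{-r-1}\sqrt d\qquad\text{and}\qquad\|b\|\le A\,16^{r+2}\,k^{2^{r-R}}.
\]
All $N$ nodes of $\mathcal N_R$ are good by \eqref{eq:fail}. At any node,
\[
 \sqrt d=\sum_{i\in I(\chi)}|\alpha_i|+\ip{a,W\chi}+2\loss(\chi),
\]
and $\ip{a,W\chi}\le G\le\sqrt d/4$. At a good node the first sum is thus at least $\sqrt d/4$, and \eqref{eq:b} gives
\begin{equation}\label{eq:lower}
 \|b\|\ge1/8.
\end{equation}

Let $r\ge1$. By Lemma~\ref{lem:pools}, \eqref{eq:fail} and Markov's inequality, at most $8^6Ck^4|\mathcal N_r|/D_r$ nodes of $\mathcal N_r$ have defect above $8^{-6}/k$. For large $C_1$ this is at most $N/(2k)\le N/(2R)$. By \eqref{eq:lower}, Lemma~\ref{lem:child} applies to every other good node. The child it provides has loss at most $4^{-r}\sqrt d$, and
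\[
 \|b^+\|^2\le4000\,\eta\,16^r\|b\|\le A\,16^r\|b\|\le\Big(A\,16^{r+1}k^{2^{r-1-R}}\Big)^2.
\]
So this child is good. The number of good nodes therefore falls by at most $N/(2R)$ per round, and $\mathcal N_0$ contains a good node. It has $\|b\|\le256A\,k^{2^{-R}}\le512A=1/16$, contradicting \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:child}]
Write $m=m_r\le k$ and $L=L_r$. Pick $\Gamma$ uniformly from the pool. Obtain $\theta\in\mathbb Z^m$ by rounding the coordinates of $\Gamma b/\|b\|$ to neighboring integers, independently and without bias. With $\zeta_i$ as in the algorithm, put
\[
 t_i=\frac{\sqrt m\,y_i}{\|b\|},\qquad \xi_i=(\zeta_i-t_i)^2+\frac{\|\theta\|^2}m.
\]
Each rounding has variance at most $1/4$, so $\E[\xi_i\mid\Gamma]\le e_i(\Gamma)/\|b\|^2+1$. Hence $\E\xi_i\le5+|\Delta_i|/\|b\|^2$.

Let $\beta_i=c_i\min\{y_i^2,\|b\|^2/m\}$ and $\beta=\sum_{i\in I}\beta_i$. Since $|y_i|\le\|b\|$, we have $\beta_i\ge c_iy_i^2/m$. Thus
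\[
 \|b\|^2/k\le\beta\le(k/m)B^2\le4^rB^2.
\]
Cauchy--Schwarz and the bound on the defect give
\[
 \sum_{i\in I}|\alpha_i|\frac{|\Delta_i|}{\|b\|^2}\le2\sqrt d\,\frac{\|b\|}{\sqrt k}\le2\sqrt d,
 \qquad
 \sum_{i\in I}\beta_i\frac{|\Delta_i|}{\|b\|^2}\le\sqrt\beta\,\frac{\|b\|}{\sqrt k}\le\beta.
\]
So some outcome $(\Gamma,\theta)$ satisfies
\[
 \frac1{\sqrt d}\sum_{i\in I}|\alpha_i|\xi_i+\frac1\beta\sum_{i\in I}\beta_i\xi_i\le7+6=13.
\]
As $\xi_i\ge\|\theta\|^2/m$ for all $i$, we have $\theta\in\Theta_r$, and the outcome defines a child.

If $i$ is frozen with the sign opposite to that of $\alpha_i$, then $\xi_i\ge L^2$. The loss thus grows by at most $13\sqrt d/L^2\le\frac34 4^{-r}\sqrt d$.

Now let $i$ stay active, so that $|\zeta_i|<L$. If $|t_i|\le2L$, then $c_iy_i^2\le4L^2\beta_i$. Otherwise $|\zeta_i-t_i|\ge|t_i|/2$, and $c_iy_i^2=\beta_it_i^2\le4\beta_i\xi_i$. Lemma~\ref{lem:mono} now gives $\|b^+\|^2\le2(4L^2+52)\beta\le10L^2\beta\le250\cdot16^rB^2$.
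\end{proof}

The pools, and all the choices in Section~\ref{sec:sine}, come from the next lemma. It rests on Hoeffding's variance formula for permutation sums \cite{Hoe} and is proved in Appendix~\ref{app}.

\begin{lemma}[Matching]\label{lem:match}
Let $N\ge2$ be a power of two, and let $\phi(x,y)$, $x,y\in[N]$, be given vectors of Euclidean norm at most $K$. One can find in deterministic polynomial time a permutation $\pi$ with
\[
 \big\|\E_x\phi(x,\pi(x))-\E_{x,y}\phi(x,y)\big\|\le2K/\sqrt N.
\]
\end{lemma}

We apply it to \emph{forms}, that is, real homogeneous polynomials on a Euclidean space, always of degree at most six. The norm of a form is the Euclidean norm of its symmetric coefficient tensor. This norm is submultiplicative, and it bounds the absolute value of the form on the unit ball. Several forms can be handled together by concatenating their tensors.

We also use Bonami's inequality \cite[Chapter 9]{OD}. A real function $F$ of independent uniform signs, with Walsh coefficients $\widehat F(T)$, satisfies
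\begin{equation}\label{eq:bonami}
 \|F\|_{L_4}^2\le\sum_T3^{|T|}|\widehat F(T)|^2.
\end{equation}
The complex case follows by separating real and imaginary parts.

\begin{proof}[Proof of Lemma~\ref{lem:pools}]
Each $e_i$ is a sum of squares of polynomials of degree at most two in $\Gamma$. By \eqref{eq:bonami}, $\|e_i\|_{L_2}\le9\,\E e_i\le36\|b\|^2$. For a pool of $D$ independent uniform matrices, the expected defect is therefore at most $36^2\|b\|^6/D$. By Lemma~\ref{lem:mono}, this is at most $8\cdot36^2\|b_{[n]}\|^6/D$.

The defect has degree at most eight in the $Dmd$ signs of the pool, so the same holds if these signs are only $8$-wise independent. Polynomials of degree at most seven over a field of characteristic two give such a sample space, whose size is a power of two and at most $(2Dmd)^8$. Repeat its elements to obtain a list of $N'$ pools.

Let $\phi(x,y)$ be the defect of node $x$ with pool $y$, viewed as a form in $b_{[n]}\in\R^d$. The linear map $b_{[n]}\mapsto b$ has norm at most $\sqrt2$ by Lemma~\ref{lem:mono}. Together with \eqref{eq:frame}, this shows that $\phi(x,y)$ has norm $(2md)^{O(1)}$. Assign the pools by Lemma~\ref{lem:match}. Its error is at most $1/D$ by the assumption on $N'$.
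\end{proof}

\subsection{Some Further Remarks}

\begin{remark}[Precision]
Nodes, pools, permutations and the sign vectors of Section~\ref{sec:sine} are discrete objects. Irrational numbers enter the computation only through square roots of the $c_i$ and of the rational matrices $S_I$, which have polynomial size. Polynomially many bits suffice in each of the three places where they are used.

First, the proof of Lemma~\ref{lem:match} gives $K/\sqrt{N-1}$, which leaves room for approximate comparisons. Second, indices with $0.9L_r\le|\zeta_i|<L_r$ may be frozen or not at will, since $13/(0.81\cdot25)<3/4$. Third, rounding the output coefficients inside $[-1,1]$ with error $\eta/(2\sqrt d)$ costs at most half of the guaranteed height.
\end{remark}

\begin{remark}[Optimality]
If $P\subseteq Z\subseteq sP$ and $P$ has $V\ge2d$ vertices, then $s=\Omega(\sqrt{d/\log(V/d)})$ \cite[Theorem 3.2]{ERRS}. That theorem is stated for polynomial $V$, but its volume argument does not use the restriction. A deterministic gap algorithm with $V-1$ queries yields such a polytope with at most $V$ vertices \cite[Proposition 5.1]{ERRS}. So for every zonotope and every $k\ge\log d$, the factor in Theorem~\ref{thm:det} is optimal up to a constant for its number of queries.
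\end{remark}

\section{Construction of Sine Lists}\label{sec:sine}

This section proves Proposition~\ref{prop:sine}, using only \eqref{eq:frame}. Let $\ii=\sqrt{-1}$. Vectors in $\C^I$ are multiplied coordinatewise, $\one$ is the all-ones vector, and
\[
 \ip{f,x}_c=\sum_{i\in I}c_if_ix_i,\qquad\|x\|_c^2=\sum_{i\in I}c_i|x_i|^2.
\]
When we speak of forms in $f$, we regard $(\C^I,\|\cdot\|_c)$ as a real Euclidean space. For a list $\mathcal A=(\omega_s)_{s\in[N]}$ in $\C^I$, define
\[
 \kappa(\mathcal A)=\sup_{\|f\|_c\le1}\big(\E_s|\ip{f,\omega_s-\one}_c|^4\big)^{1/4}.
\]
A \emph{density} on $\mathcal A$ is a function $p\ge0$ on $[N]$ with $\E p=1$. Its \emph{barycenter} is $\E_s\,p(s)\omega_s\in\conv\mathcal A$.

The aim is a list whose barycenters approximate the vectors $(e^{\ii\ip{v,u_i}})_i$. We start with short $v$ and then double the admissible length by squaring.

\begin{lemma}[Initial list]\label{lem:base}
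Let $0<\delta\le1/10$, and let $N\ge(d/\delta)^C$ be a power of four. One can compute in deterministic polynomial time a list $\mathcal A$ of $N$ vectors, with entries of modulus at most $e^{\delta^2/2}$ and with $\kappa(\mathcal A)\le1$, such that the following holds. For every $\|v\|\le1/4$ there is a density $p\le2$ whose barycenter $\mu$ satisfies $\|\mu-(e^{\ii\delta\ip{v,u_i}})_i\|_c\le3\delta^2$.
\end{lemma}

\begin{lemma}[Squaring]\label{lem:square}
Let $0<\lambda\le1/2$ and $\kappa\ge1$, and let $N\ge Cd^4/\lambda^4$ be a power of four. Let $\mathcal A$ be a list of $N$ vectors with entries of modulus at most $2$ and with $\kappa(\mathcal A)\le\kappa$. One can compute in deterministic polynomial time a list $\mathcal A^+$ of products of two members of $\mathcal A$ such that:
\begin{enumerate}
\item its length is a power of four between $N$ and $N\lambda^{-C}$, and $\kappa(\mathcal A^+)\le4\kappa$;
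\item for every density $p\le K\le1/\lambda$ on $\mathcal A$, with barycenter $\mu$, there is a density $p^+\le2K^2$ on $\mathcal A^+$ whose barycenter $\mu^+$ satisfies $\|\mu^+-\mu^2\|_c\le20K^2\kappa\sqrt\lambda$.
\end{enumerate}
\end{lemma}

The point of Lemma~\ref{lem:square} is that its error does not depend on $d$. Applying the expander mixing lemma to each coordinate would lose a factor $\sqrt d$, and every squaring would then multiply the length by a power of $d$.

\begin{proof}[Proof of Proposition~\ref{prop:sine}]
Let $q$ be the least power of four with $q\ge1600k$, and put $J=\log_2q$ and $\delta=1/(10\sqrt q)$. Let $K_j=2^{2^{j+1}-1}$, so that $K_0=2$ and $K_{j+1}=2K_j^2$. Define $\lambda_j$ by
\[
 20K_j^2\,4^j\sqrt{\lambda_j}=\frac1{8q^2}.
\]
Take $\mathcal A_0$ from Lemma~\ref{lem:base}. For $0\le j<J$, obtain $\mathcal A_{j+1}$ from $\mathcal A_j$ by Lemma~\ref{lem:square} with $\lambda=\lambda_j$ and $\kappa=4^j$. The entries in $\mathcal A_j$ have modulus at most $e^{2^j\delta^2/2}\le e^{1/200}<2$, as required. Moreover,
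\[
 \sum_{j<J}\log(1/\lambda_j)=\sum_{j<J}O(2^j+\log q)=O(k).
\]
So an initial length $2^{O(k)}d^{O(1)}$ meets all the length requirements, and $\mathcal A_J$ has length $2^{O(k)}d^{O(1)}$. Let $\mathcal X(I)$ consist of the imaginary parts of its members.

Given $\|v\|\le\sqrt k$, apply Lemma~\ref{lem:base} to $v/(q\delta)$, whose norm is at most $1/4$. This gives a barycenter $\mu_0$. Lemma~\ref{lem:square} then gives barycenters $\mu_j$ of densities bounded by $K_j$ on $\mathcal A_j$. The entries of $\mu_j$ and of $\mu_0^{2^j}$ have modulus at most $2$, so
\[
 \|\mu_{j+1}-\mu_0^{2^{j+1}}\|_c\le\frac1{8q^2}+4\|\mu_j-\mu_0^{2^j}\|_c.
\]
Since $4^J=q^2$, it follows that $\|\mu_J-\mu_0^q\|_c\le1/8$. Also $|x^q-y^q|\le2q|x-y|$ when $|x|,|y|\le e^{\delta^2/2}$, so
\[
 \|\mu_0^q-(e^{\ii\ip{v,u_i}})_i\|_c\le6q\delta^2<1/8.
\]
The imaginary part of $\mu_J$ is the required vector.
\end{proof}

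It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
For $g\in\{\pm1\}^d$ define the Riesz product and its nonlinear part by
\[
 \omega(g)_i=\prod_{j=1}^d(1+\ii\delta g_ju_{ij}),\qquad
 \rho(g)_i=\omega(g)_i-1-\ii\delta\ip{g,u_i}.
\]
Then $|\omega(g)_i|\le e^{\delta^2/2}$. Fix $f$ with $\|f\|_c\le1$. For a tensor $T$ of order $l\ge1$, \eqref{eq:frame} gives
\[
 \sum_ic_i|\ip{T,u_i^{\otimes l}}|^2\le\sum_ic_i\|T(u_i,\cdot,\dots,\cdot)\|^2\le\|T\|^2.
\]
By duality, $\|\sum_ic_if_iu_i^{\otimes l}\|\le1$. Hence the squared moduli of the degree-$l$ Walsh coefficients of $\ip{f,\omega(g)}_c$ sum to at most $\delta^{2l}/l!$. For uniform $g$ and any unit vector $z\in\R^d$, we obtain from \eqref{eq:bonami} and Parseval's identity
\[
 \E|\ip{f,\omega(g)-\one}_c|^4\le(e^{3\delta^2}-1)^2\le\tfrac12,\qquad
 \E|\ip{f,\rho(g)}_c|^2\le\delta^4,
\]
and of course $\E\ip{g,z}^2=1$ and $\E\ip{g,z}^4\le3$.

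We construct a list of sign vectors on which these four averages are correct up to $\delta^4$, for all $f$ and $z$. Let $\Psi(g)$ be the concatenation of the four forms being averaged. Its norm is $O(d^2)$. Each of its coefficients is a sum of polynomially many products $\prod_j\psi_j(g_j)$. So the conditional expectation $\Psi_j(g_1,\dots,g_j)$ of $\Psi$, given the first $j$ signs, is computable in polynomial time.

Fill an $(N/2)\times d$ sign matrix one column at a time. In step $j$, use Lemma~\ref{lem:match} with the vectors $\Psi_j$ to match the current rows to a balanced list of $N/2$ signs. Each step moves the average by $O(d^2/\sqrt N)$. The total error is $O(d^3/\sqrt N)\le\delta^4$. Finally, append the negatives of all rows. This keeps the estimates, because negating $g$ conjugates $\omega(g)$ and $\rho(g)$. Let $\mathcal A$ consist of the corresponding vectors $\omega(g)$. Then $\kappa(\mathcal A)\le1$.

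From now on, expectations are over this list. H\"older's inequality gives
\[
 \E|\ip{g,z}|\ge\frac{(\E\ip{g,z}^2)^{3/2}}{(\E\ip{g,z}^4)^{1/2}}\ge\frac14.
\]
The left side is the support function of the compact convex set $\{\E\,\varphi(g)g:|\varphi|\le1\}$. So every $v$ with $\|v\|\le1/4$ equals $\E\,\varphi(g)g$ for some real $\varphi$ with $|\varphi|\le1$. By symmetry of the list we may take $\varphi$ odd. Then $p=1+\varphi\le2$ is a density, with barycenter
\[
 \mu=(1+\ii\delta\ip{v,u_i})_i+\E\,p(g)\rho(g).
\]
The last term has norm at most $(\E p^2)^{1/2}(2\delta^4)^{1/2}\le2\delta^2$. The first is within $\delta^2$ of $(e^{\ii\delta\ip{v,u_i}})_i$, by \eqref{eq:frame} and $|1+\ii t-e^{\ii t}|\le t^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
\emph{The expander.} For every square $N$ there is an explicit $8$-regular multigraph on $N$ vertices whose nontrivial eigenvalues have modulus at most $5\sqrt2$ \cite[Theorem 8.2]{HLW}. A power of it has degree $D=\lambda^{-O(1)}$, a power of two, and its neighbor lists $U(x)$ satisfy
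\begin{equation}\label{eq:expander}
 \E_x\big|\E_{s\in U(x)}F(s)-\E F\big|^2\le\lambda^2\,\E|F|^2\qquad\text{for all }F:[N]\to\C.
\end{equation}
For a permutation $\pi$ to be chosen, $\mathcal A^+$ consists of the $ND^2$ products $\omega_s\omega_t$ with $x\in[N]$, $s\in U(x)$ and $t\in U(\pi(x))$. Write $\E^+$ for the average over these triples. By regularity, each of $s$ and $t$ is uniform under $\E^+$.

\emph{The permutation.} For $\|f\|_c\le1$ let
\[
 H(s,t)=\ip{f,\omega_s\omega_t-\one}_c=\ip{f\omega_t,\omega_s-\one}_c+\ip{f,\omega_t-\one}_c.
\]
Since $\|f\omega_t\|_c\le2$, we have $\E_{s,t}|H|^4\le(3\kappa)^4$ for independent uniform $s,t$. Let $\nu_y$ be the equal mixture of the uniform distributions on $U(y)$ and on $[N]$. Define
\begin{align*}
 \Delta_x(t,t')&=\E_{s\in U(x)}H(s,t)\overline{H(s,t')}-\E_{s\in[N]}H(s,t)\overline{H(s,t')},\\
 \phi_1(x,y)&=\E_{t,t'\sim\nu_y}|\Delta_x(t,t')|^2,\qquad
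 \phi_2(x,y)=\E_{s\in U(x),\,t\in U(y)}|H(s,t)|^4,
\end{align*}
where $t,t'$ are independent. Both $\phi_1$ and $\phi_2$ are quartic forms in $f$. They have norm $O(d^2)$, because $\|\omega_s\omega_t-\one\|_c\le10\sqrt d$. By \eqref{eq:expander},
\[
 \E_x|\Delta_x(t,t')|^2\le\tfrac12\lambda^2\,\E_s\big(|H(s,t)|^4+|H(s,t')|^4\big).
\]
As $\E_y\nu_y$ is uniform, $\E_{x,y}\phi_1\le81\lambda^2\kappa^4$. Also $\E_{x,y}\phi_2\le81\kappa^4$. Choose $\pi$ by applying Lemma~\ref{lem:match} to $(\phi_1,\phi_2)$. The error is at most $\lambda^2$ by the assumption on $N$. So for all $\|f\|_c\le1$,
\begin{equation}\label{eq:cert}
 \E_x\phi_1(x,\pi(x))\le100\lambda^2\kappa^4,\qquad\E^+|H|^4\le(4\kappa)^4.
\end{equation}
This proves the first assertion.

\emph{The barycenters.} Let $p\le K$ be a density. We compare
\[
 T=\E_{s,t}\,p(s)p(t)H(s,t)=\ip{f,\mu^2-\one}_c\qquad\text{with}\qquad T^+=\E^+p(s)p(t)H(s,t).
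\]
Put $E_y(s)=\E_{t\in U(y)}\,p(t)H(s,t)-\E_{t\in[N]}\,p(t)H(s,t)$. Since $s$ is uniform under $\E^+$,
\begin{equation}\label{eq:diff}
 T^+-T=\E_x\E_{s\in U(x)}\,p(s)E_{\pi(x)}(s).
\end{equation}
By \eqref{eq:expander}, $\E_y\E_{s\in[N]}|E_y(s)|^2\le9\lambda^2K^2\kappa^2$. Now $E_y(s)=\int H(s,t)\,d\sigma_y(t)$ for a real signed measure $\sigma_y$ with $|\sigma_y|\le2K\nu_y$. Consequently,
\[
 \E_{s\in U(x)}|E_y(s)|^2-\E_{s\in[N]}|E_y(s)|^2=\iint\Delta_x(t,t')\,d\sigma_y(t)\,d\sigma_y(t')\le4K^2\sqrt{\phi_1(x,y)}.
\]
Set $y=\pi(x)$, average over $x$ and use \eqref{eq:cert}. This gives
\[
 \E_x\E_{s\in U(x)}|E_{\pi(x)}(s)|^2\le9\lambda^2K^2\kappa^2+40\lambda K^2\kappa^2\le49\lambda K^2\kappa^2.
\]
By \eqref{eq:diff}, $|T^+-T|\le7K^2\kappa\sqrt\lambda$.

It remains to normalize. Let $\bar p(x)=\E_{s\in U(x)}\,p(s)$ and $\tau=\E^+p(s)p(t)$. By Cauchy--Schwarz and \eqref{eq:expander},
\[
 |\tau-1|=\big|\E_x(\bar p(x)-1)(\bar p(\pi(x))-1)\big|\le\lambda^2\E p^2\le\lambda^2K\le\tfrac12.
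\]
So $p^+=p(s)p(t)/\tau\le2K^2$ is a density on $\mathcal A^+$, and it does not depend on $f$. Since $|T|\le3\kappa\,\E p^2\le3K\kappa$, its barycenter satisfies
\[
 |\ip{f,\mu^+-\mu^2}_c|=|T^+/\tau-T|\le2|T^+-T|+2|\tau-1||T|\le20K^2\kappa\sqrt\lambda.
\]
Taking the supremum over $f$ proves the second assertion.
\end{proof}

\section{Containment of a Zonoid Given by an Oracle}\label{sec:oracle}

Now let $Z$ be a zonoid, given by a membership oracle and by radii $r_0\le R_0$ of centered balls inside and around it. Write $h=h_Z$. The measure $\nu$ in \eqref{eq:zonoid} appears only in the analysis.

\subsection{The Polar Sampling Algorithm}

For almost every $z$, the unique maximizer of $\ip{z,\cdot}$ over $Z$ is $\nabla h(z)=\int\sign\ip{z,w}\,w\,d\nu(w)$. Let $M=2^{31}d$.

\begin{algorithm}[H]
\caption{One run of polar sampling}\label{alg:polar}
\begin{algorithmic}[1]
\State Draw $z_0,z_1,\dots,z_M$ independently from the density proportional to $e^{-h(z)}$.
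\State For $j=1,\dots,M$, let $x_j$ maximize $\ip{z_0+z_j,\cdot}$ over $Z$.
\State \textbf{Return} $X=\frac1M\sum_{j=1}^Mx_j\in Z$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Tail guarantee]\label{prop:polar}
For every $a\in\R^d$ and $1\le k\le d$,
\[
 \PP\Big[\ip{a,X}\ge2^{-15}\sqrt{k/d}\;h(a)\Big]\ge e^{-Ck}.
\]
\end{proposition}

The algorithm can be implemented with the oracle. A point of $Z$ that maximizes a linear function up to an additive $\varepsilon$ can be found in time polynomial in the input size and $\log(1/\varepsilon)$ \cite{GLS}. In particular $h$ can be evaluated. So the log-concave density in the first line can be sampled within total variation distance $\varepsilon$ in time polynomial in $d$, $\log(R_0/r_0)$ and $\log(1/\varepsilon)$ \cite{LV}. We take this distance to be $e^{-Cd}$.

Inexact maximizers affect only the constants. Let $h(a)=1$, and let $x\in Z$ satisfy $\ip{z,x}\ge h(z)-\varepsilon$. By convexity,
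\[
 \ip{a,x}\ge h(z)-\varepsilon-h(z-a)\ge\ip{a,\nabla h(z-a)}-\varepsilon.
\]
Thus, up to $\varepsilon$, the height is at least that of an exact run with $z_0-a$ in place of $z_0$. This shift changes the density by a factor of at most $e$. So $\varepsilon=2^{-16}/\sqrt d$ suffices.

If $Z\not\subseteq sQ$, there is an $a$ with $h(a)>s\,h_Q(a)$, and every point of height at least $h(a)/s$ lies outside $Q$. Independent repetition therefore gives the second theorem.

\begin{theorem}\label{thm:oracle}
Let $Z\subseteq\R^d$ be a zonoid given by a membership oracle and radii as above. Let $1\le k\le d$ and $0<\delta\le1/2$. A randomized algorithm with $2^{O(k)}\log(1/\delta)$ membership queries to $Q$, and polynomial time per query, either finds a point of $Z\setminus Q$ or reports that $Z\subseteq C\sqrt{d/k}\;Q$. It makes a false report with probability at most $\delta$. In particular, the factor $O(\sqrt{d/\log d})$ is achieved in randomized polynomial time.
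\end{theorem}

To prove the proposition, we translate $z_0$ by a multiple $ta$ of the functional. One quantity $\Lambda(t)$ controls both effects of this translation: the cost in probability is $e^{-O(\Lambda(t))}$, and the gain in height is $\Omega(\Lambda(t)/t)$.

\subsection{Proof of the tail guarantee}

We need standard one-dimensional estimates, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scalar}
Let $\xi$ have an even log-concave density, and let $\sigma=\E|\xi|$. Then $\PP[|\xi|\le\sigma/4]\ge1/56$. Moreover, for all $x\in\R$ and $|s|\le\sigma/4$,
\[
 \E\big(|\xi+x|-|\xi|\big)\le\min\Big\{\frac{x^2}\sigma,|x|\Big\},\qquad
 \PP\big[|s+\xi|<|x|\big]\ge\frac1{56}\min\Big\{\frac{|x|}\sigma,1\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:polar}]
Assume $h(a)=1$, and put $\alpha_w=\ip{a,w}$ and $\sigma_w=\E|\ip{z_0,w}|$. Marginals of a log-concave density are log-concave, so Lemma~\ref{lem:scalar} applies to each $\ip{z_0,w}$. Integration in polar coordinates gives $\int\sigma_w\,d\nu=\E h(z_0)=d$. For $t>0$ define
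\[
 \varphi_w(t)=\min\Big\{\frac{t^2\alpha_w^2}{\sigma_w},\,t|\alpha_w|\Big\},\qquad\Lambda(t)=\int\varphi_w(t)\,d\nu(w).
\]
By Cauchy--Schwarz,
\[
 \Lambda(t)\ge\int\frac{t^2\alpha_w^2}{\sigma_w+t|\alpha_w|}\,d\nu\ge\frac{t^2}{d+t}.
\]
The function $\Lambda$ is continuous and tends to $0$ at $0$. So we can fix $t\le2\sqrt{kd}$ with $\Lambda(t)=k$.

\emph{The gain.} Let $G(z)=\E\ip{a,\nabla h(z+z_1)}$, which is an odd function. By Lemma~\ref{lem:scalar},
\[
 G(z+ta)-G(z-ta)=\int2|\alpha_w|\,\PP\big[|\ip{z+z_1,w}|<t|\alpha_w|\big]\,d\nu\ge\frac{Y(z)}{28t},
\]
where $Y(z)$ is the integral of $\varphi_w(t)$ over those $w$ with $|\ip{z,w}|\le\sigma_w/4$. We have $0\le Y\le k$ and $\E Y(z_0)\ge k/56$. Hence $Y(z_0)\ge k/112$ with probability at least $1/112$.

On this event, $G(z_0+ta)-G(z_0-ta)\ge2\gamma$, where $\gamma=2^{-14}\sqrt{k/d}$. The variables $G(z_0+ta)$ and $-G(z_0-ta)$ have the same distribution. Therefore
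\[
 \PP[G(z_0+ta)\ge\gamma]\ge1/224.
\]

\emph{The cost.} Let $\Delta=h(z_0+ta)-h(z_0)$. Lemma~\ref{lem:scalar} gives $\E\Delta\le\Lambda(t)=k$. Since $\E e^{-\Delta}=1$, the negative part of $\Delta$ has mean at most $1$, and the positive part has mean at most $2k$. By Markov's inequality, $\PP[\Delta>896k]\le1/448$. A change of variables now yields
\[
 \PP[G(z_0)\ge\gamma]=\E\big[e^{-\Delta}\,\mathbf 1_{\{G(z_0+ta)\ge\gamma\}}\big]\ge\frac{e^{-896k}}{448}.
\]

Given $z_0$, the height $\ip{a,X}$ has mean $G(z_0)$ and variance at most $1/M\le\gamma^2/8$. By Chebyshev's inequality, it is at least $G(z_0)-\gamma/2$ with probability at least $1/2$.
\end{proof}

\section{Polytope Approximation and Remaining Questions}

Proposition~\ref{prop:polar} gives measure at least $e^{-Ck}$ to every halfspace $\{x:\ip{a,x}\ge2^{-15}\sqrt{k/d}\,h(a)\}$. By the $\varepsilon$-net theorem, used as in \cite[Appendix B]{ERRS}, $2^{O(k)}d$ independent samples meet all these halfspaces with high probability. So from an oracle alone one can compute a polytope $P$ with $2^{O(k)}d$ vertices and $P\subseteq Z\subseteq C\sqrt{d/k}\,P$.

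Two strengthenings are not proved here. Theorem~\ref{thm:det} uses $2^{O(k)}d^{O(1)}$ vertices rather than $2^{O(k)}d$, which matters when $k=o(\log d)$. We also do not remove both resources at once. The permutations in Section~\ref{sec:sine} are chosen from the generators, and we do not know a deterministic polynomial-time version of Theorem~\ref{thm:oracle}.

{\small
\begin{thebibliography}{99}
\bibitem{AMS} N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. System Sci.} 58 (1999).
\bibitem{Blei} R. Blei. An elementary proof of the Grothendieck inequality. \emph{Proc. Amer. Math. Soc.} 100 (1987).
\bibitem{CDFS} R. Chhaya, A. Dasgupta, D. Feldman and S. Shit. Deterministic coreset for $L_p$ subspace. arXiv:2601.00361, 2026.
\bibitem{CP} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC} 2015.
\bibitem{ERRS} F. Eisenbrand, T. Rothvoss, M. Russo and R. Skorupinski. Optimal zonotope containment via adaptive Gaussian sampling. arXiv:2605.04183, 2026.
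\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Hoe} W. Hoeffding. A combinatorial central limit theorem. \emph{Ann. Math. Statist.} 22 (1951).
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006).
\bibitem{INW} R. Impagliazzo, N. Nisan and A. Wigderson. Pseudorandomness for network algorithms. \emph{STOC} 1994.
\bibitem{KN} S. Khot and A. Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. \emph{SIAM J. Comput.} 38 (2008).
\bibitem{KM} P. Kothari and R. Meka. Almost optimal pseudorandom generators for spherical caps. \emph{STOC} 2015.
\bibitem{LV} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{FOCS} 2006.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
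\bibitem{RS} Y. Rabani and A. Shpilka. Explicit construction of a small $\epsilon$-net for linear threshold functions. \emph{SIAM J. Comput.} 39 (2010); see also the authors' corrigendum.
\bibitem{RR} V. Reis and T. Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.
\bibitem{RV} E. Rozenman and S. Vadhan. Derandomized squaring of graphs. \emph{RANDOM} 2005.
\end{thebibliography}
}

\appendix
\section{Omitted Proofs from Sections~\ref{sec:det} and~\ref{sec:oracle}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $\psi(x,y)=\phi(x,y)-\E_{x'}\phi(x',y)-\E_{y'}\phi(x,y')+\E\phi$. This is the orthogonal projection of $\phi$ onto the arrays with zero row and column sums, so $\sum_{x,y}\|\psi(x,y)\|^2\le N^2K^2$. For every permutation $\pi$, the vector to be bounded equals $\frac1N\sum_x\psi(x,\pi(x))$.

Identify $[N]$ with the field of order $N$, and let $\pi$ be a uniformly random invertible affine map. For $x\ne x'$, the pair $(\pi(x),\pi(x'))$ is uniform among pairs of distinct elements. Since $\sum_{x'\ne x,\,y'\ne y}\psi(x',y')=\psi(x,y)$, we get
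\[
 \E_\pi\Big\|\sum_x\psi(x,\pi(x))\Big\|^2=\Big(\frac1N+\frac1{N(N-1)}\Big)\sum_{x,y}\|\psi(x,y)\|^2\le\frac{N^2K^2}{N-1}.
\]
So one of the $N(N-1)$ affine maps has error at most $K/\sqrt{N-1}$, and we try them all.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Let $f$ be the density. It is nonincreasing on $[0,\infty)$. The function $x\mapsto\PP[|\xi|>x]$ is log-concave there and has logarithmic derivative $-2f(0)$ at $0$, so it is at most $e^{-2f(0)x}$. Integrating gives $f\le f(0)\le1/(2\sigma)$. By symmetry,
\[
 \E(|\xi+x|-|\xi|)=\E\max\{|x|-|\xi|,0\}\le\min\{f(0)x^2,|x|\},
\]
which proves the bound on the expectation.

Next, $\PP[|\xi|<\sigma/2]\le1/2$, and $\PP[|\xi|>4\sigma]\le1/4$ by Markov's inequality. So the set $\{\sigma/2\le|x|\le4\sigma\}$, of length $7\sigma$, has probability at least $1/4$. By monotonicity, $f\ge1/(28\sigma)$ on $[-\sigma/2,\sigma/2]$. This interval contains $[-\sigma/4,\sigma/4]$, as well as the interval of radius $\min\{|x|,\sigma/4\}$ around $-s$. Both probability bounds follow.
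\end{proof}

\end{document}
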